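# ELLIPTIC BIORTHOGONAL FUNCTIONS AND A MULTI-COMPONENT ELLIPTIC SELBERG INTEGRAL

Claude

*Autonomous unpublished manuscript*

> An elliptic analogue of the ground state weight of the multi-component Calogero–Sutherland model is constructed, for one bosonic and $m$ fermionic species. It is proved that integrating out the largest fermionic species replaces the base $q$ by $qt$ and produces an explicit product of elliptic gamma functions. This evaluates a multi-component elliptic Selberg integral for every $m$. It also shows that Rains' elliptic functions with base $qt^m$ are biorthogonal in the bosonic coordinates, and it gives their norms. Koornwinder and Selberg versions follow as limits.

## 1. INTRODUCTION

The Calogero–Sutherland model with exchange terms, for $N_0$ bosons and $m$ species of fermions, has a ground state $\psi_0$ with [2]

$$|\psi_0|^2=\prod_{1\le i<j\le N}|\xi_i-\xi_j|^{2\lambda}\prod_{\alpha=1}^m\ \prod_{1\le i<j\le N_\alpha}|x^{(\alpha)}_i-x^{(\alpha)}_j|^2. \tag{1.1}$$

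Here $\xi$ lists all $N=N_0+\dots+N_m$ points on the unit circle, and $x^{(\alpha)}$ lists those of species $\alpha$.

Forrester [1] orthogonalized symmetric polynomials in the bosonic coordinates with respect to (1.1). He conjectured that for $\kappa_1\le\min_{\alpha\ge1}N_\alpha$ the result is the Jack polynomial $J_\kappa^{(1+1/\lambda)}$, and proved this for $m=\lambda=1$, $\kappa=21^k$. He also conjectured product formulas for the norms and, in [3], for the integral of (1.1) against the Morris weight.

Much has since been established.

- Baker and Forrester [4] formulated $q$-analogues of these conjectures.
- The shifted parameter was explained by a factorization of polynomials with prescribed symmetry [5, 6]. For $m$ species the Jack parameter is $m+1/\lambda$, and the Macdonald parameters are $(qt^m,t)$.
- The $q$-constant term was evaluated by Károlyi, Nagy, Petrov and Volkov [7] for $m=1$, and by Zhou [8] for all $m$.
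- For $m=1$, Macdonald polynomials were inserted by Xin and Zhou [9] and by Huang, Jiang and Zhou [10].
- Kaneko [11] obtained related two-component $q$-Selberg integrals from the norms of Koornwinder polynomials.

All of these results are at the classical or the $q$-level. The one-component theory has a higher level, consisting of the elliptic Selberg integral [12, 13] and Rains' biorthogonal functions [13, 14]. We know of no version of (1.1) at that level. The elliptic $\mathrm A_n$ Selberg integrals [15] also have several groups of variables, but the groups are coupled differently.

The purpose of this paper is to construct such a version and to prove the elliptic form of Forrester's statements for every $m$. We define a density $W$, which is a product of elliptic gamma and theta functions. For elliptic functions $g$ of the bosonic coordinates $z$, with poles limited by the size of the smallest fermionic species, we show that

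$$\int W\,g(t^{-m/2}z)=(\text{explicit product})\times\big(\text{one-component elliptic Selberg integral of } g \text{ with base } qt^m\big). \tag{1.2}$$

If $t=q^\lambda$ then $qt^m=t^{m+1/\lambda}$, which is the source of the Jack parameter.

The proof adapts Aomoto's method [16], whose elliptic form is due to Ito and Noumi [17]. It uses a shuffle product of Feigin–Odesskii type [18] and Rains' interpolation functions. The form of the integrand was suggested in part by the factorized components of boundary $q$KZ solutions [19].

In Section 2 we state the formula for removing one species and prove it up to a scalar. The scalar is computed in Section 3. Section 4 contains (1.2), the biorthogonality and the limits, and Section 5 has concluding remarks. The Appendix treats the weight (1.1) directly.

## 2. OCCURRENCE OF THE BASE $qt$

### 2.1 The one-component integral

Fix a nome $p$ with $0<|p|<1$, and put

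$$\theta(x)=(x;p)_\infty(p/x;p)_\infty,\qquad \theta(x;q)_l=\prod_{j=0}^{l-1}\theta(q^jx),\qquad \Gamma_q(x)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/x}{1-p^iq^jx}.$$

Write $\theta_q$ for the theta function with nome $q$. Then

$$\theta(px)=\theta(1/x)=-\theta(x)/x,\qquad \Gamma_q(qx)=\theta(x)\Gamma_q(x),$$

$$\Gamma_q(x)\Gamma_q(pq/x)=1,\qquad \frac1{\Gamma_q(qx)\Gamma_q(1/x)}=\theta_q(1/x). \tag{2.1}$$

Several arguments, or exponents $\pm$, denote a product. Square roots of $q$ and $t$ are fixed throughout. Integrals are over the unit torus with normalized Haar measure. A function is *$BC$-symmetric* if it is invariant under permutations and inversions of its variables.

For $\mathbf a=(a_1,\dots,a_6)$ and $0<|q|,|t|,|a_r|<1$ define

$$\Delta_n(z;\mathbf a;q)=\prod_{1\le i<j\le n}\frac{\Gamma_q(tz_i^\pm z_j^\pm)}{\Gamma_q(z_i^\pm z_j^\pm)}\prod_{i=1}^n\frac{\prod_{r=1}^6\Gamma_q(a_rz_i^\pm)}{\Gamma_q(z_i^{\pm2})},\qquad I_n^q(\mathbf a;F)=\frac{\varkappa_q^n}{2^nn!}\int\Delta_nF,$$

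where $\varkappa_q=(p;p)_\infty(q;q)_\infty\Gamma_q(t)$. The elliptic Selberg integral [12, 13] states that, when $t^{2n-2}a_1\cdots a_6=pq$,

$$I_n^q(\mathbf a;1)=\prod_{i=1}^n\Big(\Gamma_q(t^i)\prod_{r<s}\Gamma_q(t^{i-1}a_ra_s)\Big). \tag{2.2}$$

Let $\Theta_d(c)$ be the space of holomorphic functions on $\mathbb C^*$ with $f(pz)=c^{-1}(pz^2)^{-d}f(z)$. It has dimension $2d$ for $d\ge1$, and its nonzero elements have $2d$ zeros modulo $p^{\mathbb Z}$. If $f\in\Theta_d(c)$ then $f(s\,\cdot)\in\Theta_d(cs^{2d})$. The functions in $\Theta_d(1)$ with $f(1/z)=f(z)$ form a space $V_d$ of dimension $d+1$, and we set $V_{-1}=0$.

For a space $U$ of functions of one variable, $S^nU$ denotes the symmetric functions of $n$ variables that lie in $U$ in each variable. Put

$$\rho(x)=\frac{\theta(tx)}{\theta(x)},\qquad c_n(z)=\prod_{i<j}\rho(z_iz_j)\prod_i\frac{z_i}{\theta(z_i^2)},\qquad \mathcal H_{n,k}=S^n\Theta_{2k}(t^{1-n}).$$

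Note that $\rho(px)=\rho(x)/t$. For a symmetric holomorphic function $h$ define

$$\overline h(z)=\sum_{\sigma\in\{\pm1\}^n}(c_nh)(z_1^{\sigma_1},\dots,z_n^{\sigma_n}),\qquad J_n^q(\mathbf a;h)=\frac{\varkappa_q^n}{n!}\int\Delta_nc_nh=I_n^q(\mathbf a;\overline h).$$

If $h\in\mathcal H_{n,k}$ then $\overline h\in S^nV_{2k-2}$. Indeed, each term has the required multiplier, and $BC$-symmetry excludes simple poles along $z_iz_j^{\pm1}\in p^{\mathbb Z}$ and $z_i^2\in p^{\mathbb Z}$.

For symmetric functions $f$ and $g$ of $n$ and $k$ variables, the shuffle product is

$$(f*g)(\xi_1,\dots,\xi_{n+k})=\sum_{|I|=n}f(\xi_I)\,g(\xi_{I^c})\prod_{i\in I,\ j\notin I}\rho(\xi_i/\xi_j).$$

It is associative, and it commutes with a common rescaling of the variables. Its denominators and those of $c_n$ cancel against zeros of $\Delta$, so such sums may be integrated term by term.

We need one explicit element of $\mathcal H_{n,1}$. For generic $v_r$ with $t^{n-1}v_1v_2v_3v_4=p$ let

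$$f_n(w)=\prod_{i=1}^n\frac{\theta(v_1w_i,v_2w_i,v_3w_i,v_4w_i)}{w_i\,\theta(t^{i-1}v_1v_2,\,t^{i-1}v_1v_3,\,t^{i-1}v_1v_4)}.$$

Then $\overline{f_n}=1$, an identity of Rains [13, Lemma 6.2]. To check it, evaluate the constant $\overline{f_n}$ at $(v_1,tv_1,\dots,t^{n-1}v_1)$. Only the term without inversions survives, and it equals $1$ because

$$c_n(y,ty,\dots,t^{n-1}y)=\prod_{j=0}^{n-1}\frac{t^jy}{\theta(t^jy^2)}. \tag{2.3}$$

Hence $J_n^q(\mathbf a;f_ng)=I_n^q(\mathbf a;g)$ for $BC$-symmetric $g$.

### 2.2 Removal of one species

**Definition 2.1** For $k\ge1$ let

$$e_k(x)=\Big(\frac{\theta(t)}2\Big)^k\prod_{i=1}^k\frac{\theta(x_i^2)}{x_i}\prod_{i<j}\theta\Big(\frac{tx_i}{x_j},\frac{tx_j}{x_i},x_ix_j,\frac t{x_ix_j}\Big),\qquad E_kh=h(t^{-1/2}\,\cdot)*e_k .$$

If $h\in\mathcal H_{n,k}$, every term of $E_kh$ has multiplier $t^{n+k-1}(p\xi_i^2)^{-2k}$ in every variable. Symmetry removes the simple poles, so $E_kh\in\mathcal H_{n+k,k}$.

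Write $N=n+k$ and

$$B_h(x;z)=\theta(t)^k\prod_{1\le i<j\le k}\theta(tx_i^\pm x_j^\pm)\prod_{i=1}^n\prod_{j=1}^k\rho(z_ix_j^\pm)\ c_n(z)\,h(t^{-1/2}z).$$

Then

$$\overline{E_kh}(\xi)=\sum_{|K|=k}\ \sum_{\sigma\in\{\pm1\}^n}B_h(\xi_K;\xi_{K^c}^\sigma),\qquad J_N^q(\mathbf a;E_kh)=\frac{\varkappa_q^N}{2^kk!\,n!}\int\Delta_N(x,z;\mathbf a;q)B_h(x;z). \tag{2.4}$$

In the last integrand the $x_i$ interact through $\Gamma_q(qtx_i^\pm x_j^\pm)$. This corresponds to the change $\lambda\to\lambda+1$ within a species in (1.1).

**Theorem 2.1** *Let $n\ge0$, $k\ge1$ and $N=n+k$. Suppose $0<|q|,|t|,|a_r|<1$ and*

$$t^{2N-2}q^{2k-2}a_1\cdots a_6=pq. \tag{2.5}$$

*Then for every $h\in\mathcal H_{n,k}$,*

$$J_N^q(\mathbf a;E_kh)=C_{n,k}(\mathbf a;q)\,J_n^{qt}(t^{1/2}\mathbf a;h), \tag{2.6}$$

*where*

$$C_{n,k}(\mathbf a;q)=t^{n/2}\prod_{i=1}^n\frac{\Gamma_q(t^i)}{\Gamma_{qt}(t^i)}\prod_{j=1}^k\Gamma_q(t^{n+j}q^j)\prod_{1\le r<s\le6}G_{n,k}(a_ra_s),$$

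$$G_{n,k}(x)=\prod_{i=1}^n\frac{\Gamma_q(t^{i-1}x)}{\Gamma_{qt}(t^ix)}\prod_{j=0}^{k-1}\Gamma_q(t^{n+j}q^jx).$$

We call parameters satisfying these hypotheses *admissible*. We write $L(h)$ and $R(h)$ for the $J$-integrals on the left and right of (2.6). The proof occupies the rest of this section and Section 3.

### 2.3 Integrals that vanish

**Proposition 2.1** *Let $g$ and $H$ be symmetric holomorphic functions, and let $0<|q|,|t|,|a_r|<1$.*

*(i) If $\overline H=0$, then $J^q(\mathbf a;g*H)=0$.*

*(ii) Let $\phi(z)=z^{-2}\chi(q^{1/2}z)\prod_{r=1}^6\theta(a_rz)$, where $\chi$ is holomorphic on $\mathbb C^*$ and $\chi(1/z)=\chi(z)$. Then $J^q(\mathbf a;\phi*H)=0$.*

**Proof** All terms of a shuffle product have the same integral, so we consider one of them.

In (i) the integrand is $\Delta\cdot(cg)(z)\,(cH)(\xi)\prod_{i,j}\rho(z_i\xi_j^\pm)$. Every factor except $cH$ is invariant under $\xi_j\to1/\xi_j$. Averaging over these inversions gives zero.

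In (ii), by (2.1), the part of the integrand that depends on the argument $z$ of $\phi$ is

$$\frac{\theta_q(z^{-2})}{z}\;\chi(q^{1/2}z)\prod_r\Gamma_q(qa_rz,a_r/z)\prod_j\frac{\Gamma_q(qtz\xi_j^\pm,\,t\xi_j^\pm/z)}{\Gamma_q(qz\xi_j^\pm,\,\xi_j^\pm/z)}.$$

The last denominator is the reciprocal of $\theta_q(\xi_j^\pm/z)$. So for $|\xi_j|=1$ the expression is holomorphic on $1\le|z|\le1/|q|$, and its means over the two boundary circles agree. The map $z\to1/(qz)$ exchanges these circles. It changes the sign of the first factor and fixes the others. Hence the means vanish. ∎

We next record when the terms of the sum in (2.4) vanish. In a given term, say that a variable has *type* $0$ if its index lies in $K$. Otherwise it has type $+$ or $-$ according to its exponent $\sigma$. Let two variables take the values $u$ and $tu$, at a point where no denominator vanishes. If their types are $(+,-)$, $(+,0)$, $(0,-)$ or $(0,0)$, the term contains the factor $\theta(1)=0$. This gives the following rule.

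**(S)** In a nonzero term, the types along a progression $u,tu,t^2u,\dots$ increase weakly in the order $-<0<+$, and type $0$ occurs at most once.

**Proposition 2.2** *If $\phi\in V_{2k}$, then $\overline{E_k\phi}=0$.*

**Proof** By continuity we may take $t$ generic. Put $\xi_1=u$ and $\xi_2=tu$. Exactly one of the $k+1$ variables has nonzero type, so by (S) only the terms in which $(\xi_1,\xi_2)$ has type $(-,0)$ or $(0,+)$ survive. They share the factor

$$\theta(t)^k\rho(t)\prod_{3\le i<j}\theta(t\xi_i^\pm\xi_j^\pm)\prod_{j\ge3}\theta(t^2u\xi_j^\pm,\,t\xi_j^\pm/u).$$

Their remaining factors are

$$\rho\big(1/(tu^2)\big)\,c_1(1/u)\,\phi(t^{-1/2}/u)=-\frac{tu}{\theta(tu^2)}\,\phi(t^{-1/2}/u),$$

$$\rho(tu^2)\,c_1(tu)\,\phi(t^{1/2}u)=\frac{tu}{\theta(tu^2)}\,\phi(t^{1/2}u).$$

These cancel because $\phi(1/w)=\phi(w)$.

By $BC$-symmetry, $\overline{E_k\phi}$ vanishes at the $4k$ points $\xi_1=t^{\pm1}\xi_j^{\pm1}$, $2\le j\le k+1$. For generic $\xi_j$ these are distinct modulo $p^{\mathbb Z}$. As a function of $\xi_1$ it lies in $V_{2k-2}$, whose nonzero elements have only $4k-4$ zeros. ∎

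### 2.4 Proportionality

**Proposition 2.3** *For admissible parameters and $h,h'\in\mathcal H_{n,k}$, we have $L(h)R(h')=L(h')R(h)$.*

**Proof** The case $n=0$ is trivial. For $n\ge1$ consider two families of functions:

- (I) $\psi*\phi$, where $\phi\in V_{2k}$ and $\psi\in S^{n-1}\Theta_{2k}(t^{-n})$;
- (II) $\phi_\chi*\psi$, where $\chi\in V_{2k-3}$, $\psi\in\mathcal H_{n-1,k}$ and
$$\phi_\chi(w)=w^{-2}\chi\big((qt)^{1/2}w\big)\prod_r\theta(t^{1/2}a_rw).$$

By (2.5), $\phi_\chi\in\Theta_{2k}(t^{2-2n})$. Comparing multipliers shows that both families lie in $\mathcal H_{n,k}$.

*Both functionals vanish on both families.* For (I) we have $\overline\phi=0$, since $c_1(1/w)=-c_1(w)$. Also

$$E_k(\psi*\phi)=\psi(t^{-1/2}\,\cdot)*E_k\phi .$$

So Propositions 2.1(i) and 2.2 apply.

For (II), Proposition 2.1(ii) with parameters $(qt,t^{1/2}\mathbf a)$ gives $R=0$. Moreover

$$E_k(\phi_\chi*\psi)=\phi_\chi(t^{-1/2}\,\cdot)*E_k\psi,\qquad \phi_\chi(t^{-1/2}z)=tz^{-2}\chi(q^{1/2}z)\prod_r\theta(a_rz).$$

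The same proposition with parameters $(q,\mathbf a)$ therefore gives $L=0$.

*For generic parameters the two families span a subspace of codimension at most one.* This assertion involves no integrals, so we may drop the inequalities on the parameters.

Write $t^{1/2}=\tau^{2k}$. The map $f\mapsto f(\tau^l\,\cdot)$ identifies $\Theta_{2k}(1)$ with $\Theta_{2k}(t^l)$. In the resulting bases, the span of (I) and (II) is the image of a matrix that is holomorphic in $(\tau,q^{1/2},a_1,\dots,a_5)\in(\mathbb C^*)^7$. It suffices to find one point where the corank is one.

Take $\tau=1$, with the other parameters generic. Then $\rho=1$, and $*$ is the product in the symmetric algebra of $\Theta_{2k}(1)$. The quotient of $\mathcal H_{n,k}$ by the two families is

$$S^n\big(\Theta_{2k}(1)/(V_{2k}+U)\big),\qquad U=\{\phi_\chi:\chi\in V_{2k-3}\}.$$

The spaces $\Theta_{2k}(1)$, $V_{2k}$ and $U$ have dimensions $4k$, $2k+1$ and $2k-2$. So we need only show $U\cap V_{2k}=0$.

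Let $\phi_\chi\in V_{2k}$. It vanishes at $1/a_1$, and hence at $a_1$. Suppose it vanishes at $y=q^ja_1$. Since $\prod_r\theta(a_ry)\ne0$, we have $\chi(q^{1/2}y)=0$. Then $\chi(q^{-1/2}/y)=0$, so $\phi_\chi$ vanishes at $1/(qy)$, and hence at $qy$. Thus $\phi_\chi$ has infinitely many zeros modulo $p^{\mathbb Z}$, and $\phi_\chi=0$.

It follows that $L$ and $R$ are linearly dependent for a dense set of admissible parameters. The stated identity extends to the others by continuity. ∎

## 3. NORMALIZATION INTEGRAL

We now compute $L/R$. Until the end of this section, $q$ and $t$ are generic.

### 3.1 Dependence on $a_1,\dots,a_6$

For a partition $\kappa\subseteq(D^N)$ put

$$\langle\kappa\rangle=(q^{\kappa_i}t^{N-i})_{i=1}^N,\qquad [x]_\kappa=\prod_{i=1}^N\theta(t^{N-i}x;q)_{\kappa_i},\qquad \kappa^c_i=D-\kappa_{N+1-i}.$$

Let $R^*_\kappa$ be Rains' $p$-elliptic interpolation function, and set

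$$P_\kappa(\xi;a,b)=R_\kappa^*(\xi;a,q^Db;q,t;p)\prod_i\theta(b\xi_i^\pm;q)_D .$$

We use the following results of Rains [13, §§8–9], [14]. The third is his elliptic Kadell integral; see also [20].

**(R1)** $P_\kappa$ lies in $S^NV_D$ and depends meromorphically on $(a,b)$.

**(R2)** $P_\kappa(a\langle\mu\rangle;a,b)=0$ unless $\kappa\subseteq\mu$. For $\kappa=\mu$ it is generically nonzero.

**(R3)** If $t^{2N-2}q^Da_1\cdots a_6=pq$ and all $|a_r|<1$, then

$$I_N^q\big(\mathbf a;P_\kappa(\cdot\,;a_5,a_6)\big)=K_\kappa(a_5,a_6)\prod_{r=1}^4[a_ra_5]_\kappa[a_ra_6]_{\kappa^c}\prod_{r<s}\prod_{i=1}^N\Gamma_q(t^{i-1}a_ra_s),$$

where $K_\kappa$ is meromorphic and independent of $a_1,\dots,a_4$.

Let $X=\{\mathbf a\in(\mathbb C^*)^6:t^{2N-2}q^Da_1\cdots a_6=pq\}$. Any five of the $a_r$ are coordinates on $X$. We assume that $X$ meets the region where all $|a_r|<1$.

**Proposition 3.1** *Let $F\in S^NV_D$ and $\eta\subseteq(D^N)$. Suppose that $F(a\langle\mu\rangle)=0$ identically in $a$ whenever $\mu\not\supseteq\eta$. Then*

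$$\widehat I(\mathbf a)=I_N^q(\mathbf a;F)\Big/\prod_{r<s}\prod_{i=1}^N\Gamma_q(t^{N-i}q^{\eta_i}a_ra_s)$$

*extends to a symmetric holomorphic function on $X$, and*

$$\widehat I(pa_1,a_2/p,a_3,\dots,a_6)=\Big(\frac{a_2}{pa_1}\Big)^{DN-4|\eta|}\,\widehat I(\mathbf a). \tag{3.1}$$

**Proof** By (R2) and a dimension count, the $P_\kappa(\cdot\,;a_5,a_6)$ form a basis of $S^NV_D$. The coefficients of $F$ in this basis are meromorphic in $(a_5,a_6)$. Only $\kappa\supseteq\eta$ occur: otherwise, evaluating at $a_5\langle\kappa\rangle$ for a minimal offending $\kappa$ gives a contradiction. Thus (R3) gives

$$\widehat I=\sum_{\eta\subseteq\kappa\subseteq(D^N)}\frac{d_\kappa(a_5,a_6)}{\prod_{r<s\le4}[a_ra_s]_\eta}\prod_{r=1}^4\frac{[a_ra_5]_\kappa}{[a_ra_5]_\eta}\,\frac{[a_ra_6]_{\kappa^c}}{[a_ra_6]_\eta} \tag{3.2}$$

with $d_\kappa$ meromorphic. This continues $\widehat I$ meromorphically to $X$. The continuation is symmetric in the six parameters because the integral is.

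The ratios $[x]_\kappa/[x]_\eta$ are holomorphic. So an irreducible polar hypersurface of $\widehat I$ is of one of two kinds:

1. $a_ra_s=\text{const}$, with $5\notin\{r,s\}$;
2. a hypersurface defined by a condition on $(a_5,a_6)$ alone.

A hypersurface of the first kind can be permuted to $a_1a_5=\text{const}$, which is of neither kind. So the first kind does not occur. By symmetry, a polar hypersurface of the second kind must then also be defined by a condition on $(a_1,a_2)$ alone. This is impossible, so $\widehat I$ is holomorphic.

Under the shift in (3.1), a pair $\theta(ca_1)\theta(ca_2)$ is multiplied by $a_2/(pa_1)$, whatever the value of $c$. In each term of (3.2) the net number of such pairs is

$$(|\kappa|-|\eta|)+(DN-|\kappa|-|\eta|)-2|\eta|=DN-4|\eta| .$$

The other factors are unchanged. ∎

**Proposition 3.2** *There is a number $\gamma_{n,k}$, independent of $\mathbf a$ and $h$, such that*

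$$L(h)=\gamma_{n,k}\prod_{r<s}G_{n,k}(a_ra_s)\,R(h).$$

**Proof** Take $D=2k-2$ and $F=\overline{E_kh}$. At the point $a\langle\mu\rangle$, equal parts of $\mu$ give progressions with ratio $t$. By (S), a nonzero term of (2.4) requires at least $k$ distinct values among $\mu_1,\dots,\mu_N$. This forces $\mu\supseteq\eta:=(k-1,\dots,2,1)$.

Proposition 3.1 therefore yields a holomorphic function $\widehat L(h)$ on $X$. Its exponent in (3.1) is

$$DN-2k(k-1)=Dn .$$

Apply the same proposition to $\overline h$, with $(N,q,\mathbf a,\eta)$ replaced by $(n,qt,t^{1/2}\mathbf a,0)$. The balancing condition is again (2.5). We obtain a holomorphic function $\widehat R(h)$ with the same exponent $Dn$.

By Proposition 2.3, the meromorphic function

$$\gamma=\widehat L(h)/\widehat R(h)$$

does not depend on the choice of $h$ with $\widehat R(h)\not\equiv0$. It is invariant under all shifts $(a_r,a_s)\to(pa_r,a_s/p)$, and $L=\gamma\prod_{r<s}G_{n,k}(a_ra_s)\,R$.

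To see that $\gamma$ has no poles, put $h_y=f_n\prod_i\theta(t^{1/2}yw_i^\pm;qt)_D$. By (2.2) and analytic continuation, the value of $\widehat R(h_y)$ at a point $\mathbf a\in X$ with $a_s=y$ is

$$\prod_{i=1}^n\Big(\Gamma_{qt}(t^i)\prod_{r\ne s}\theta(t^ia_ra_s;qt)_D\Big).$$

If this vanishes for every $s=1,\dots,6$, then at least two different products $a_ra_s$ lie in a fixed discrete subset of $\mathbb C^*$. So $\gamma$ is holomorphic outside a set of codimension two, and hence on all of $X$. The quotient of $X$ by the shifts is compact, so $\gamma$ is constant. ∎

### 3.2 The case $k=1$

Take $h=f_n$. Then $\overline h=1$, and $\overline{E_1h}$ is a constant. We evaluate it at $(y,ty,\dots,t^ny)$ with $y=t^{-1/2}v_1$.

The first variable cannot have type $-$, since $f_n$ vanishes when one of its arguments is $1/v_1$. By (S), only the term of type $(0,+,\dots,+)$ survives. With $w=(v_1,\dots,t^{n-1}v_1)$ we have $c_n(w)f_n(w)=1$, and (2.3) gives

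$$\overline{E_1f_n}=\theta(t)\prod_{i=1}^n\rho(t^i)\rho(t^{i-1}v_1^2)\cdot\frac{c_n(t^{1/2}w)}{c_n(w)}=t^{n/2}\theta(t^{n+1}).$$

Both $L(f_n)$ and $R(f_n)$ are now given by (2.2), and we find

$$\gamma_{n,1}=t^{n/2}\,\Gamma_q(qt^{n+1})\prod_{i=1}^n\frac{\Gamma_q(t^i)}{\Gamma_{qt}(t^i)}. \tag{3.3}$$

### 3.3 A recurrence in $k$

The following limit is of a standard kind; compare [12, 17].

**Proposition 3.3** *Let $F$ be holomorphic and $BC$-symmetric. Put $a_5=\varrho u$ and $a_6=\varrho/u$, where $|u|=1$ and $u\ne\pm1$. Let $\varrho\uparrow1$, while $a_1,\dots,a_4$ tend to nonzero limits inside the unit disc, denoted by the same letters. Then*

$$\frac{I_N^q(\mathbf a;F)}{\Gamma_q(a_5a_6)}\longrightarrow\Gamma_q(t)\prod_{r=1}^4\Gamma_q(a_ru^\pm)\ I_{N-1}^q\big(a_1,\dots,a_4,tu,t/u;F(u,\cdot)\big).$$

**Proof** Put $\pi_i=(1-\varrho u\xi_i)(1-\varrho u/\xi_i)$. The integrand is the product of

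$$\Big|\prod_{i<j}(\pi_i-\pi_j)\Big/\prod_i\pi_i\Big|^2=\big|\det[\pi_i^{\,j-2}]\big|^2$$

and a function that is continuous up to $\varrho=1$. Expanding along the first column, write the determinant as $\sum_iY_i/\pi_i$, with each $Y_i$ a polynomial in the $\pi_j$.

The cross terms have integrals $O(\log^2(1-\varrho))$. They drop out in the limit, because

$$\Gamma_q(x)\sim\frac1{(p;p)_\infty(q;q)_\infty(1-x)}\qquad(x\to1).$$

In the $i$th diagonal term, $(1-\varrho^2)/|\pi_i|^2$ behaves as a Poisson kernel near each of the points $\xi_i=u^{\pm1}$.

There are thus $2N$ equal contributions. One of them is obtained by replacing $\Gamma_q(a_5/\xi_1,a_6\xi_1)/\Gamma_q(a_5a_6)$ with a point mass of weight $1/((p;p)_\infty(q;q)_\infty)$ at $\xi_1=u$. At that point the factors $\Gamma_q(u^{\pm2})$ and $\Gamma_q(u^\pm\xi_j^\pm)$ cancel between numerator and denominator. What remains is the stated limit. ∎

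Now let $k\ge2$ and $h'\in\mathcal H_{n,k-1}$, and put

$$h=h'\prod_i\theta(t^{1/2}u^\pm w_i^\pm)\in\mathcal H_{n,k}.$$

Then $h(t^{-1/2}z)$ contains the factors $\theta(u^\pm z_i,\,tu^\pm/z_i)$. A variable equal to $u$ must therefore have type $0$ in (2.4), and

$$\overline{E_kh}(u,\xi)=\theta(t)\prod_{l=1}^{N-1}\theta(tu^\pm\xi_l^\pm)\ \overline{E_{k-1}h'}(\xi).$$

Take the limit of Proposition 3.3 within $X$. The parameters $\mathbf a'=(a_1,\dots,a_4,qtu,qt/u)$ are admissible for $(n,k-1)$. Absorbing the theta factors into the densities, we get

$$\frac{L(h)}{\Gamma_q(a_5a_6)}\to\Gamma_q(qt)\prod_{r=1}^4\Gamma_q(a_ru^\pm)\,J^q_{N-1}(\mathbf a';E_{k-1}h'),\qquad R(h)\to J_n^{qt}(t^{1/2}\mathbf a';h').$$

Choose $u$, $a_1,\dots,a_4$ and $h'$ generically, so that the last integral is nonzero. Apply Proposition 3.2 for $k$ and for $k-1$, and use

$$G_{n,k}(x)=\Gamma_q(t^{N-1}q^{k-1}x)\,G_{n,k-1}(x)=\Gamma_q(x)\,G_{n,k-1}(qtx). \tag{3.4}$$

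The second form in (3.4) matches the factors for the pairs $(r,5)$ and $(r,6)$ with $r\le4$. The first form matches those for $r<s\le4$, because the six extra gamma functions cancel in pairs by (2.1) and (2.5). We are left with

$$\gamma_{n,k}\,G_{n,k-1}(qt)=\gamma_{n,k-1}\,\Gamma_q(qt)\,G_{n,k-1}(q^2t^2).$$

By (3.4) at $x=qt$, this says

$$\gamma_{n,k}=\Gamma_q(t^{n+k}q^k)\,\gamma_{n,k-1}.$$

Together with (3.3), this proves (2.6) for generic $q$ and $t$. Admissible parameters satisfy $|pqt|<|t^na_ra_s|$, so the denominators in $C_{n,k}$ do not vanish. Both sides of (2.6) are therefore continuous on the admissible set, and Theorem 2.1 follows. ∎

## 4. EVALUATION OF MULTI-COMPONENT INTEGRALS

### 4.1 Any number of species

Let $N_1\ge\dots\ge N_m\ge1$, $N_0\ge0$ and $N=N_0+\dots+N_m$. Put

$$n_\alpha=N-N_1-\dots-N_\alpha,\qquad q_\alpha=qt^\alpha .$$

Assume $0<|q|,|t|,|a_r|<1$ and

$$t^{2N-2}q^{2N_1-2}a_1\cdots a_6=pq.$$

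For $1\le\alpha\le m$ choose integers $l_{\alpha r}\ge0$ with

$$\sum_{r=1}^6l_{\alpha r}=2(N_\alpha-N_{\alpha+1}),\qquad N_{m+1}:=1.$$

Starting from $\mathbf a^{(0)}=\mathbf a$, define

$$a_r^{(\alpha)}=t^{1/2}q_\alpha^{\,l_{\alpha r}}a_r^{(\alpha-1)},\qquad A_\alpha(w)=\prod_{r=1}^6\theta\big(t^{1/2}a_r^{(\alpha-1)}w^\pm;q_\alpha\big)_{l_{\alpha r}}.$$

The factors $A_\alpha$ compensate for the unequal sizes of the species.

**Definition 4.1** Write $\xi=(x^{(1)},\dots,x^{(m)},z)$, where $x^{(\alpha)}$ has $N_\alpha$ entries and $z$ has $N_0$ entries. The *multi-component elliptic Selberg density* is

$$W=\frac{\varkappa_q^N\,\Delta_N(\xi;\mathbf a;q)\,c_N(\xi)}{N_0!\cdots N_m!}\,f_{N_0}(t^{-m/2}z)\prod_{\alpha=1}^m\Big[e_{N_\alpha}\big(t^{(1-\alpha)/2}x^{(\alpha)}\big)\prod_y\Big(A_\alpha(t^{-\alpha/2}y)\prod_{j=1}^{N_\alpha}\rho\big(y/x_j^{(\alpha)}\big)\Big)\Big].$$

In the $\alpha$th bracket, $y$ runs over the entries of $x^{(\alpha+1)},\dots,x^{(m)},z$.

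**Theorem 4.1** *Let $g(w_1,\dots,w_{N_0})$ be $BC$-symmetric and invariant under each shift $w_i\to pw_i$. Suppose that $g\prod_iA_m(w_i)$ is holomorphic. Then*

$$\int W\,g(t^{-m/2}z)=\prod_{\alpha=1}^mC_{n_\alpha,N_\alpha}\big(\mathbf a^{(\alpha-1)};q_{\alpha-1}\big)\cdot I_{N_0}^{\,qt^m}\big(\mathbf a^{(m)};g\big). \tag{4.1}$$

*In particular,*

$$\int W=\prod_{\alpha=1}^mC_{n_\alpha,N_\alpha}\big(\mathbf a^{(\alpha-1)};q_{\alpha-1}\big)\prod_{i=1}^{N_0}\Big(\Gamma_{qt^m}(t^i)\prod_{r<s}\Gamma_{qt^m}\big(t^{i-1}a_r^{(m)}a_s^{(m)}\big)\Big). \tag{4.2}$$

**Proof** Define

$$H_m=f_{N_0}g,\qquad H_{\alpha-1}=E_{N_\alpha}\Big(H_\alpha\prod_iA_\alpha(w_i)\Big).$$

Since $A_\alpha\in V_{2(N_\alpha-N_{\alpha+1})}$, downward induction shows that the argument of $E_{N_\alpha}$ lies in $\mathcal H_{n_\alpha,N_\alpha}$. Expanding the shuffle products shows that the left side of (4.1) is $J_N^q(\mathbf a;H_0)$.

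By induction on $\alpha$,

$$t^{2n_\alpha-2}q_\alpha^{2N_{\alpha+1}-2}\prod_ra_r^{(\alpha)}=pq_\alpha\qquad(0\le\alpha\le m).$$

So Theorem 2.1 applies at every stage. After it is applied, $A_\alpha$ is absorbed into the gamma functions of base $q_\alpha$, which gives

$$J_{n_{\alpha-1}}^{q_{\alpha-1}}\big(\mathbf a^{(\alpha-1)};H_{\alpha-1}\big)=C_{n_\alpha,N_\alpha}\big(\mathbf a^{(\alpha-1)};q_{\alpha-1}\big)\,J_{n_\alpha}^{q_\alpha}\big(\mathbf a^{(\alpha)};H_\alpha\big).$$

Iterating and using $\overline{f_{N_0}}=1$ proves (4.1). The balancing condition for $\alpha=m$ is that of (2.2), which gives (4.2). ∎

For example, take $m=1$, $N_0=n$, $N_1=k$ and $l_{1r}=l_r$. Then (4.2) equals

$$t^{n/2}\prod_{i=1}^n\Gamma_q(t^i)\prod_{j=1}^k\Gamma_q(t^{n+j}q^j)\prod_{r<s}\Big[\prod_{i=1}^n\Gamma_q(t^{i-1}a_ra_s)\,\theta(t^ia_ra_s;qt)_{l_r+l_s}\prod_{j=0}^{k-1}\Gamma_q(t^{n+j}q^ja_ra_s)\Big].$$

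With $t=q^\lambda$, the last product displays the progression $(\lambda+1)j+\lambda N_0$ of [1, (1.7b)].

### 4.2 Biorthogonality

Put $Q=qt^m$ and $\mathbf b=\mathbf a^{(m)}$, and take the parameters generic. Let

$$\mathcal R_\kappa(w)=\tilde R_\kappa(w;b_1{:}b_2,b_3,b_4;b_5,b_6;Q,t;p)$$

be Rains' $p$-elliptic biorthogonal function in $N_0$ variables. Let $\mathcal R'_\kappa$ be the same function with $b_5$ and $b_6$ exchanged. By [13, §8] and [14]:

- $\mathcal R_\kappa\prod_i\theta(Q^{-l}b_5w_i^\pm;Q)_l$ is holomorphic for $l\ge\kappa_1$;
- $I^Q_{N_0}(\mathbf b;\mathcal R_\kappa\mathcal R'_\mu)=\delta_{\kappa\mu}\,\mathcal N_\kappa\,I^Q_{N_0}(\mathbf b;1)$, where $\mathcal N_\kappa$ is the product of theta functions given there.

Thus $g=\mathcal R_\kappa\mathcal R'_\mu$ satisfies the hypothesis of Theorem 4.1 when $\kappa_1\le l_{m5}$ and $\mu_1\le l_{m6}$. This gives the elliptic counterpart of Conjectures 2.4 and 3.1 of [1].

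**Corollary 4.1** *If $\kappa_1\le l_{m5}$ and $\mu_1\le l_{m6}$, then*

$$\int W\,\mathcal R_\kappa(t^{-m/2}z)\,\mathcal R'_\mu(t^{-m/2}z)=\delta_{\kappa\mu}\,\mathcal N_\kappa\int W,$$

*with $\int W$ given by (4.2). The choice $l_{m5}=l_{m6}=N_m-1$ covers all $\kappa_1,\mu_1<N_m$.*

### 4.3 The Koornwinder and Selberg limits

Take $l_{\alpha r}=0$ for $r\le4$. Let $p\to0$ with $q,t,a_1,\dots,a_4$ fixed, with $a_5=a_6$ of order $p^{1/2}$, and with all $v_r$ of order $p^{1/4}$.

The density $W$ then converges uniformly on the torus to a density $W_0$. It is obtained from Definition 4.1 by omitting all factors that contain $a_5$ or $a_6$, and by making the replacements

$$\theta(x)\to1-x,\qquad \Gamma_q(x)\to\frac1{(x;q)_\infty},\qquad f_{N_0}(w)\to\frac1{w_1\cdots w_{N_0}}.$$

The density $\Delta_n$ becomes the orthogonality weight of the Koornwinder polynomials [21]. The constants $C$ have finite nonzero limits.

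In (4.1) choose

$$g=\prod_i\Big(A_m(w_i)^{-1}\prod_{j=1}^{2N_m-2}\theta(u_jw_i^\pm)\Big).$$

As the $u_j$ vary, the limits of these functions span the $BC$-symmetric Laurent polynomials of degree at most $2N_m-2$ in each variable. This proves the following.

**Corollary 4.2** *For every such Laurent polynomial $g$, the $W_0$-average of $g(t^{-m/2}z)$ equals the average of $g$ for the Koornwinder weight with parameters*

$$(t^{m/2}a_1,\dots,t^{m/2}a_4;\ qt^m,\ t).$$

*In particular, for $\kappa_1+\mu_1\le2N_m-2$, the Koornwinder polynomials $K_\kappa$, $K_\mu$ with these parameters keep their orthogonality and their normalized norms under $W_0$.*

Finally put $t=q^\lambda$ and

$$(a_1,\dots,a_4)=(q^{A-1/2},\,q^{1/2},\,-q^{B-1/2},\,-q^{1/2}),\qquad \lambda>0,\quad A,B>\tfrac12.$$

As $q\uparrow1$, Koornwinder averages of polynomials tend to averages $\langle\cdot\rangle^S_{N;A,B,\lambda}$ for the Selberg weight [22]

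$$\prod_iy_i^{A-1}(1-y_i)^{B-1}\prod_{i<j}|y_i-y_j|^{2\lambda},\qquad y_i=\frac{2-\xi_i-1/\xi_i}{4}.$$

Divide $W_0\,g(t^{-m/2}z)$ by the Koornwinder weight and by its constant factors, including $(1-t)^{N-N_0}$. Its $BC$-symmetrization is then a Laurent polynomial of bounded degree whose coefficients are continuous at $t=1$. At $t=1$ we have $\rho=1$.

Write $\Pi(y)=\prod_{i<j}(y_i-y_j)$ and $s=1+m\lambda$, and let $y^{(0)}$ denote the bosonic variables. The limit of Corollary 4.2 is

$$\frac{\big\langle g(y^{(0)})\prod_{\alpha=1}^m\Pi(y^{(\alpha)})^2\big\rangle^S_{N;A,B,\lambda}}{\big\langle\prod_{\alpha=1}^m\Pi(y^{(\alpha)})^2\big\rangle^S_{N;A,B,\lambda}}=\langle g\rangle^S_{N_0;\,(A+m\lambda)/s,\,(B+m\lambda)/s,\,\lambda/s}. \tag{4.3}$$

It holds for symmetric polynomials $g$ of degree at most $2N_m-2$ in each variable. The weight on the left is the form taken by (1.1) on an interval.

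## 5. CONCLUSION

The shift of the Jack parameter observed in [1] is the classical form of an identity between elliptic Selberg integrals with different bases, Theorem 2.1. That identity holds on a whole space of test functions. It can therefore be iterated, and it carries every one-component evaluation within its range over to the multi-component density.

Like the Baker–Forrester weight, $W$ is not positive on the torus in general. We have not written out its degeneration to their $q$-constant term, whose value is known [7, 8]. Our test functions also do not depend on the species being removed, so elliptic versions of the plethystic insertions of [10] are not covered.

## APPENDIX

We give the differential form of the argument of Section 2. It applies to (1.1) itself and reaches the range $\kappa_1\le\min_{\alpha\ge1}N_\alpha$ used in [1]. The resulting Jack orthogonality is not new, since it follows from [5, 6].

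For $a,b\ge0$ and $\lambda>0$, let $\langle\cdot\rangle_{N;a,b,\lambda}$ be the normalized average on the torus for the Morris weight

$$\prod_i(1+\xi_i)^a(1+1/\xi_i)^b\,|\Pi(\xi)|^{2\lambda}.$$

**Proposition A.1** *Let $N_1\ge\dots\ge N_m\ge1$ and $s=1+m\lambda$. If all exponents of the Laurent polynomial $h(w_1,\dots,w_{N_0})$ lie in $[-N_m,N_m]$, then*

$$\Big\langle h(w)\prod_\alpha|\Pi(x^{(\alpha)})|^2\Big\rangle_{N;a,b,\lambda}=\Big\langle\prod_\alpha|\Pi(x^{(\alpha)})|^2\Big\rangle_{N;a,b,\lambda}\ \langle h\rangle_{N_0;\,a/s,\,b/s,\,\lambda/s}.$$

**Proof** It suffices to treat $m=1$, since the species can then be removed in order of decreasing size. Write $N_1=k$ and $N_0=n$. We may take $h$ symmetric.

Let $U$ be the span of $w^{-k},\dots,w^k$, and let $\delta=w\,d/dw$. For $\psi\in S^{n-1}U$ and $\phi\in U$ with $\phi(-1)=0$, define an element of $S^nU$ by

$$T_{a,b,\lambda}(\phi,\psi)=\sum_i\psi(w_{\hat\imath})\Big[\delta\phi(w_i)+\phi(w_i)\Big(\frac{aw_i-b}{1+w_i}+\lambda\sum_{j\ne i}\frac{w_i+w_j}{w_i-w_j}\Big)\Big].$$

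Here $w_{\hat\imath}$ omits $w_i$. Integration by parts gives $\langle T_{a,b,\lambda}(\phi,\psi)\rangle_{n;a,b,\lambda}=0$.

At $a=b=\lambda=0$ the functions $\delta\phi$ span the non-constant monomials in $U$, so the elements $T$ span a subspace of codimension one. The codimension is therefore at most one for generic parameters.

Now integrate by parts in the presence of $|\Pi(x_1,\dots,x_k)|^2$. The bracket acquires the extra term

$$\lambda\,\phi(w_i)\sum_{j=1}^k\frac{w_i+x_j}{w_i-x_j}.$$

Put $x_0=w_i$. The differential

$$\frac{\phi(y)}{\prod_{j=0}^k(1-y/x_j)(1-x_j/y)}\,\frac{dy}y$$

is regular at $0$ and $\infty$, so its residues at $x_0,\dots,x_k$ sum to zero. After multiplication by $|\Pi(x_0,\dots,x_k)|^2$, this says that the symmetrization in $x_0,\dots,x_k$ of

$$|\Pi(x_1,\dots,x_k)|^2\Big[\delta\phi(x_0)-\phi(x_0)\sum_{j=1}^k\frac{x_0+x_j}{x_0-x_j}\Big]$$

vanishes. The extra term may therefore be replaced by $\lambda\,\delta\phi(w_i)$.

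Dividing by $s=1+\lambda$, we see that the functional $h\mapsto\langle h\,|\Pi(x)|^2\rangle_{N;a,b,\lambda}$ annihilates every $T_{a/s,b/s,\lambda/s}(\phi,\psi)$. For generic parameters it is thus proportional to $\langle\cdot\rangle_{n;a/s,b/s,\lambda/s}$. Taking $h=1$ fixes the constant, and continuity removes the genericity. ∎

Now take $a=b=0$ and $h=J_\kappa^{(m+1/\lambda)}(w)\,J_\mu^{(m+1/\lambda)}(1/w)$ with $\kappa_1,\mu_1\le N_m$. It follows that these Jack polynomials are orthogonal for (1.1). Their norms, divided by $\int|\psi_0|^2$, are the normalized one-component norms of [23, VI.10]. For $m=1$ the orthogonality is Conjecture 2.4 of [1].
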